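# Exploiting an $m$-state automaton in $o(m\log m)$ stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a repeated zero-sum game, one player secretly draws an automaton with $m$ states and the other is unrestricted. Neyman and Okada showed that the automaton can be exploited once the number of stages is large compared with $m\log m$. We disprove the conjectured converse. In a broad class of games, and in some $2\times2$ games, the unrestricted player gains a constant per stage within $o(m\log m)$ stages. One counting lemma is phrased using Mestel's description of interactive information flow by antichains of transcripts.

## 1. The problem and the result

Consider a finite zero-sum game with action sets $A,B$, payoff $g$ to player 1, and value $v$. An *automaton* for player 1 has a state set $Q=\{1,\dots,m\}$, an initial state, an output map $Q\to A$ and a transition map $Q\times B\to Q$. Let $V_n(m)$ be the value of the $n$-stage game, with average payoffs, in which player 1 mixes over such automata and player 2 is unrestricted. How large must $n$ be for $V_n(m)$ to fall below $v$ by a constant?

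**Previous results.** For $n\le m$ we have $V_n(m)=v$, since player 1 can hard-wire $n$ independent optimal actions. Neyman and Okada [3, 4] proved that $V_n(m)\to\max_y\min_b g(y,b)$ when $m\log m=o(n)$. Their method uses the fact that there are $2^{O(m\log m)}$ automata. It was refined in [5] and by O'Connell and Stearns [6]. Counting automata gives nothing when $n=o(m\log m)$, because $|A|^n$ suitable strategies already secure $v$. The related papers [7, 8] study the memory that player 2 needs.

The question goes back to Neyman [2], as does the conjecture that $m\log m$ is the true threshold:

> **(N)** In every finite zero-sum game, if $n=o(m\log m)$ then $V_n(m)\to v$.

I state (N) from memory of [2], and nothing below depends on its original wording. I know of no earlier proof or counterexample.

**Theorem 1.** *Suppose that either*

- *(a) player 2 has a pure optimal strategy in the stage game and player 1 has none, or*
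- *(b) the payoff matrix is $\begin{pmatrix}-1&\sigma\\ 1&-\sigma\end{pmatrix}$ with $0<\sigma\le\sigma_0$, where $\sigma_0>0$ is an absolute constant.*

*Then there is $c>0$ such that for every $\varepsilon>0$, all sufficiently large $m$, and all $n\ge\varepsilon m\log m$,*
$$V_n(m)\le v-c .$$

The constant $c$ does not depend on $\varepsilon$. So the bound holds along some sequence $n=o(m\log m)$, and **(N) is false**. Case (a) includes matching pennies in which player 2 may also pass for payoff 0. Case (b) is matching pennies with unequal stakes. The failure persists under small changes of the payoffs, since $v$ and $V_n(m)$ are 1-Lipschitz in them.

The constant $c$ is very small, and the proof gives no useful rate for the $o(\cdot)$. It does not cover matching pennies with equal stakes and no pass.

**Method.** Mestel [1] orders transcripts lexicographically, making the observer's actions comparable and the system's outputs incomparable. The transcripts consistent with one observer strategy form an antichain. The information that can reach the observer is therefore the logarithm of the *width*, the size of the largest antichain.

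Two steps of our proof can be phrased in these terms. First, a set of transcripts of small width cannot keep player 2 uncertain for long (Lemma 3). Second, past transcripts with the same actions form an antichain, so one experiment compares the present state with all of them. Player 2 mostly repeats one action, so few antichains cover his past, and he can detect returns to earlier states.

If these returns often join distant parts of the past, they form a routing network. Player 2 uses it to revisit a few states many times and learns long winning sequences from them. Otherwise the returns are local, the play lies in a set of small width, and he can predict it.

We also borrow greedy spanners [9], random landmarks [10], state identification by experiments [11], and union bounds over short descriptions [12].

## 2. Reduction to a prediction statement

Call player 1's actions *outputs*. Fix an action $b_0\in B$, called *pass*, a reply map $\varphi:A\to B$, and $\gamma,\xi\in(0,\frac12)$. Suppose the automaton is drawn from a known distribution. Player 2's play will consist of $N$ *rounds* of two kinds.

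An *ordinary* round is one stage. Player 2 computes the conditional distribution of the next output given everything he has seen, including his own coin tosses. If some output $y$ has probability at least $1-\gamma$, the round is *sure* and he plays $\varphi(y)$. Otherwise it is *unsure* and he passes. In both cases, with probability $\xi$ the round is *noisy* and he plays a uniformly random action instead.

A *special* round lasts several stages. One of its stages is a *win* if player 2 plays $\varphi(y)$, where $y$ is the output at that stage. Its other stages are *wasted*.

**Proposition 2.** *There is $\beta\in(0,\frac14)$, depending only on $|B|$ and $\gamma$, such that the following holds for all fixed $\xi$ and $C\ge1$. For every distribution on automata with $m\le CN/\log N$ states, player 2 has an $N$-round strategy with these properties. With probability $1-o(1)$, uniformly in the distribution, there are $o(N)$ special rounds and $o(N)$ wasted stages, and at least one of the following holds:*

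- *(i) there are at least $N$ wins;*
- *(ii) at least $\beta N$ ordinary rounds have an action other than $b_0$;*
- *(iii) at most $N/4$ ordinary rounds are unsure.*

**Proof of Theorem 1.** By the minimax theorem we may fix player 1's distribution. Put $N=\lfloor n/4\rfloor$. For large $m$ we have $m\le CN/\log N$, with $C$ depending on $\varepsilon$. Player 2 follows Proposition 2 until stage $n$. If the $N$ rounds end earlier, he then plays an optimal mixed action.

Within the first $n$ stages, let $N_s$ and $N_u$ count the sure and unsure rounds that are not noisy, and let $N_w$ count the wins. With probability $1-o(1)$, at most $2\xi N$ rounds are noisy and at most $N+o(N)$ stages of the $N$ rounds are not wins. So (i) implies $N_w\ge N$. If (i) fails, all $N$ rounds fit into the $n$ stages.

*Case (a).* Let $b_0$ be optimal. Normalise $g$ and choose $\varphi$ so that $v=0$, $g(y,b_0)\le0$ and $g(y,\varphi(y))\le-1$ for all $y$. Let $G=\max|g|$, $\gamma=1/(2G+2)$ and $\xi=\beta/(8G)$. A sure round without noise has conditional expected payoff at most $-\frac12$. Hence the expected total payoff is at most
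$$-\mathbb E[N_s/2+N_w]+G\xi N+o(N).$$
Each of (i)–(iii) gives $N_s/2+N_w\ge(\beta-2\xi)N/2$. The total is therefore at most $-\beta N/4+o(N)$.

*Case (b).* Here $v=0$. Let $b_0$ be the second column and $\varphi$ the best reply. Take $\gamma=\frac14$, $\sigma_0=\beta/4$ and $\xi=\sigma/100$. Split $N_s=N_1+N_2$ according to the predicted row. The expected total payoff is at most $\mathbb E\Phi+\xi N+o(N)$, where
$$\Phi=-\tfrac12N_1-\tfrac\sigma2N_2+\tfrac\sigma2N_u-\sigma N_w .$$
If (i) holds, then $\Phi\le-\sigma N/2$. Suppose (i) fails. Then (ii) gives $N_1\ge3\sigma N$, so $\Phi\le-\sigma N$. Similarly (iii) gives $N_s\ge0.7N$ and $N_u\le N/4$, so $\Phi\le-0.225\,\sigma N$. The total is at most $-\sigma N/5$ for large $N$. ∎

The rest of the paper proves Proposition 2. Write $L=\log_2N$, and take $N$ large. A number is *negligible* if it is $O(N^{1-\eta})$ for a constant $\eta>0$, and *w.h.p.* means with probability $1-o(1)$. We also use Chernoff bounds for sequences of events whose conditional probabilities are bounded.

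## 3. Two tools

The *record* is the sequence of all coin tosses, actions and outputs that player 2 sees. A *marked record* is a record in which the outputs of some unsure rounds are starred. As in [1], order the unstarred letters linearly and make each starred letter incomparable with all other letters. Two distinct marked records are then comparable exactly when they first differ in two unstarred letters.

**Lemma 3.** *Let $F$ be a set of marked records, each with at least $X$ stars. The probability that the record has a marking in $F$ is at most $\operatorname{width}(F)(1-\gamma)^X$.*

*Proof.* For a proper prefix $u$, let $F_u=\{w:uw\in F\}$. Then
$$\operatorname{width}(F_u)=\max_{e\text{ unstarred}}\operatorname{width}(F_{ue})+\sum_{y\in A}\operatorname{width}(F_{uy^*}).$$
We claim that, given that the record begins with the letters of $u$, the rest has a marking in $F_u$ with probability at most $\operatorname{width}(F_u)(1-\gamma)^{X-\mathrm{stars}(u)}$. This holds for complete marked records. It follows for proper prefixes by backward induction and the displayed identity: the probabilities of the next letter sum to 1, and a letter that can be starred has probability at most $1-\gamma$. ∎

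A *guesser* is a deterministic rule that reads the record and, in each ordinary round, may guess the output before it appears.

**Corollary 4.** *Fix at most $2^Z$ guessers. With probability at least $1-1/N$, each of them that is never wrong guesses in at most $(Z+L)/\gamma$ unsure rounds.*

*Proof.* For one guesser, take the records on which it is never wrong and star its guesses in unsure rounds. These marked records form a chain. A union of $2^Z$ chains has width at most $2^Z$. Apply Lemma 3. ∎

The second tool is used with the automaton fixed. A *selection rule* decides before each round, from the automaton and the past, whether to select that round. Each selection leads to an event called *success*, which is decided before the next selection.

**Lemma 5.** *Fix at most $e^z$ selection rules whose successes have conditional probability at least $p$. With probability at least $1-1/N$, each rule's numbers $S$ of selections and $S'$ of successes satisfy*
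$$S\le 2(S'+z+\ln N)/p .$$

*Proof.* Since $1-p(1-1/e)\le e^{-p/2}$, we have $\mathbb E\exp(pS/2-S')\le1$ for each rule. Apply Markov's inequality and a union bound. ∎

## 4. The strategy

### Parameters

Put $\lambda=10^5/\gamma$. Choose $\theta\in(0,\frac12)$ with $\lambda(H(\theta)+\theta\log_2|B|)\le10^{-7}$, where $H$ is binary entropy. Set $\beta=\theta/100$.

The strategy has levels $j=1,\dots,k$. The constant $k$ is chosen in Section 6, and $\beta$ does not depend on it. Define
$$\delta_j=1000^{-j},\qquad \Lambda_j=\lceil N^{\delta_{j+1}}\rceil,\qquad r_j=\Lambda_j^{1000},$$
$$\ell_j=\lceil\lambda\delta_{j-1}L\rceil,\qquad s_j=1000^{j+1},\qquad W_j=N^{200\delta_j}.$$
Let $U_j$ be the set of words in $B^{\ell_j}$ with at most $\theta\ell_j$ letters other than $b_0$. The choice of $\theta$ gives $|U_j|\le\sqrt{\Lambda_j}$.

Independently of the past, a round is a level-$j$ *probe* with probability $1/\Lambda_j$ and a level-$j$ *trip* with probability $r_j^{-2}$, for each $j$. Otherwise it is ordinary. Let $x_t$ be the automaton's state at the start of round $t$.

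We now describe one level $j$, dropping the subscript where possible.

### Blocks and links

For $0\le i\le s$, cut the rounds into consecutive intervals of length $r\Lambda^i$, the last possibly shorter. These are the *$i$-epochs*. The $0$-epochs are called *blocks*. There is only one $s$-epoch.

The *window* at round $a$ is $[a,a+\ell)\cap[1,N]$. It is *ordinary* if it consists of $\ell$ ordinary rounds. Its *transcript* is then its sequence of actions and outputs.

Player 2 maintains a set of *links*, which are unordered pairs of rounds. They define a graph $\Gamma_j$ on the blocks, initially without edges.

- Round $a$ is *$j$-near* round $t$ if $a<t$ and their blocks are within distance 32 in $\Gamma_j$ at the start of round $t$.
- Two rounds are *$j$-close* if their blocks are within distance 64 in the final graph $\Gamma_j$.

By convention, every round is $0$-near every later round, and all rounds are $0$-close.

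A **test** in round $t$ plays a uniformly random word of $U_j$. It returns the earliest round $a$, if any, that is $(j-1)$-near $t$ and whose window is finished, is ordinary, and has the transcript just observed.

A **probe** in round $t$ performs a test. Suppose it returns $a$. If $a$ is not $j$-near $t$ and is an end of fewer than $\Lambda$ links, the link $\{t,a\}$ is added. A link is *true* if $x_t=x_a$. Player 2 need not know which links are true.

By construction, $\Gamma_j$ has degree at most $\Lambda r$ and no cycle of length at most 33. In particular, at most $r^{131}\le W_j$ rounds are $j$-close to any given round. The bound $W_j$ also holds for $j=0$.

### Routes and trips

A *route* from round $q_0$ is a sequence of distinct links $\{p_1,q_1\},\dots,\{p_{16},q_{16}\}$ such that, for each $h$, the rounds $q_{h-1}\le p_h$ lie in one block. Its *target* is the block of $q_{16}$. There are at most $(\Lambda r)^{16}$ routes from $q_0$. They have distinct targets, because $\Gamma_j$ has no short cycles.

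To *follow* a route, player 2 repeats the actions he took in the rounds
$$[q_0,p_1),\ [q_1,p_2),\ \dots,\ [q_{15},p_{16}),$$
and then those from $q_{16}$ to the end of its block. If the automaton starts in $x_{q_0}$ and the links are true, it finishes in the state it had at the end of the target.

At the end of each $i$-epoch $E$ with $i<s$, player 2 draws a set $\mathrm{Hub}(E)$. It contains each finished block of the surrounding $(i+1)$-epoch independently with probability $\kappa=r^{-15}$. Blocks so chosen are *hubs*. For $q\in E$, let $\mathcal R(q,i)$ be the set of routes from $q$ that exist at this moment and have target in $\mathrm{Hub}(E)$.

A **trip** has three steps.

1. Perform a test, obtaining a round $a$.
2. Choose $i\in\{0,\dots,s-1\}$ uniformly, and then a uniform route from $\mathcal R(a+\ell,i)$.
3. If following this route takes at most $17\Lambda r$ stages, follow it and make an *attempt* at its target.

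The trip ends as soon as a step is impossible.

### Attempts

The attempts at each hub are grouped into consecutive *batches* of $r^{12}$. A batch starts with a *table* containing only the empty word, and with an empty *list*.

To *try* a word $y_1\dots y_d\in A^*$, play $\varphi(y_1),\varphi(y_2),\dots$, stopping if an output differs from the corresponding letter. The try succeeds if all $d$ outputs agree. An attempt does one of the following, each with probability $\frac12$.

- Choose $h\in\{1,\dots,r^8\}$ uniformly and try the $h$-th word $w$ of the table, if there is one. Suppose the try succeeds. If $|w|<r^3$, pass once, observe the output $y$, and append $wy$ to the table unless it is already there. If $|w|=r^3$, append $w$ to the list, allowing repetitions.
- Try a uniformly random entry of the list, if there is one.

This completes the strategy. A probe wastes at most $\ell$ stages, and a trip at most $\ell+17\Lambda r+1$. W.h.p. each level has at most $2N/\Lambda$ probes and $2N/r^2$ trips. So the numbers of special rounds, links and wasted stages are negligible. The expected number of hubs is $O(\Lambda\kappa N/r)$, so w.h.p. there are at most $Nr^{-15}$.

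## 5. Returns to a state are local

It remains to show that, w.h.p., if (i) and (ii) fail then (iii) holds. **Lemmas 7–11 are to be read in this sense:** outside an event of probability $o(1)$, their conclusions hold whenever (i) and (ii) fail.

Call an attempt *true* if it starts in the state that the automaton had at the end of the hub.

**Lemma 6.** *W.h.p. every complete batch with at least $r^{11.75}$ true attempts contains at least $r^{14.5}/128$ wins.*

*Proof.* For a state $x$, let $w_x$ be the first $r^3$ outputs from $x$ when each output $y$ is met by $\varphi(y)$. A try from $x$ succeeds exactly on the prefixes of $w_x$. Each estimate below fails with probability $e^{-\Omega(r)}$, which allows a union bound over the batches.

An attempt extends the table with probability at most $r^3/(2r^8)$, and the list with probability at most $1/(2r^8)$. So the table never has more than $r^8$ entries, and the list never has more than $r^4$.

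Let $x$ be the hub's state. A true attempt draws the longest prefix of $w_x$ in the table with probability $1/(2r^8)$. This happens at least $r^{3.75}/8$ times in the first $r^{11.75}/2$ true attempts. At most $r^3$ of these draws extend the prefix, and the others append $w_x$ to the list. The list then holds at least $r^{3.75}/16$ copies of $w_x$.

Each later true attempt therefore tries $w_x$ with probability at least $r^{-1/4}/32$. At least $r^{11.5}/128$ of them do so, and each earns $r^3$ wins. ∎

We need the following terms.

- A block is *short* if it lasts at most $\Lambda r$ stages.
- A route is *sound* if its links are true and its 17 blocks are short.
- Put $K=r/\Lambda^4$. For $i<s$, round $q$ is *$i$-rich* if, at the end of its $i$-epoch, there are at least $K^{16}$ sound routes from $q$ with targets in its $(i+1)$-epoch.
- A pair $(t,a)$ is *visible* if $x_t=x_a$ and a test in round $t$ would return $a$ for some word of $U_j$.
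- A visible pair is *far* if a probe in round $t$ that returned $a$ would add a link.

The $i$-rich rounds form an initial segment of each block. Whether $(t,a)$ is visible or far is determined by the automaton and the play before round $t$.

**Lemma 7.** *At most $N/\Lambda$ rounds $t$ have a visible pair $(t,a)$ such that, for some $i$, the round $a+\ell$ is $i$-rich and its $i$-epoch ended before $t$.*

*Proof.* Routes from one round have distinct targets, and $\kappa K^{16}=r\Lambda^{-64}$ is at least a fixed positive power of $N$. So w.h.p., for every $i$ and every $i$-rich $q$, the set $\mathcal R(q,i)$ has at most $2\kappa(\Lambda r)^{16}$ routes, of which at least $\kappa K^{16}/2$ are sound. The sound fraction is at least $\Lambda^{-80}/4$.

Select a round $t$ if it has a pair as in the statement for which this bound on the fraction holds. If a trip in round $t$ tests the action word of $a$'s window, the automaton moves to $x_{a+\ell}$. Hence round $t$ produces a true attempt with conditional probability at least
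$$r^{-2}\,|U_j|^{-1}s^{-1}\Lambda^{-80}/4\ \ge\ r^{-2}\Lambda^{-81}.$$
If more than $N/\Lambda$ rounds are selected, Lemma 5 gives at least $Nr^{-2.1}$ true attempts.

Incomplete batches contain at most $Nr^{-15}\cdot r^{12}=Nr^{-3}$ attempts. There are at most $2Nr^{-2}$ attempts in all, so complete batches with fewer than $r^{11.75}$ true attempts contain at most $2Nr^{-2.25}$ true ones. Thus Lemma 6 applies to at least $Nr^{-14.1}/2$ batches. They contain at least $Nr^{0.4}/256>N$ wins, so (i) holds. ∎

**Lemma 8.** *For each $i<s$, only $O(N/\Lambda)$ rounds $t$ that are not $i$-rich have a far pair $(t,a)$ with $t$ and $a$ in short blocks of the same $(i+1)$-epoch.*

*Proof.* We first count the pairs of this kind that become links. Fix an $i$-epoch $E$, and let $b$ be the number of blocks in the $(i+1)$-epoch $E'\supseteq E$. Let $\mathcal L_0$ be the set of true links that exist at the end of $E$ and join short blocks of $E'$.

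Obtain $\mathcal L_{h+1}$ from $\mathcal L_h$ as follows. Simultaneously for each block, delete the $K$ incident links whose ends in that block are latest, breaking ties arbitrarily. If there are fewer than $K$, delete them all. Then $|\mathcal L_0\setminus\mathcal L_{16}|\le16Kb$.

If $q$ is an end of a link in $\mathcal L_{h+1}$, then $K$ links of $\mathcal L_h\setminus\mathcal L_{h+1}$ have an end $p\ge q$ in the block of $q$. Applying this for $h=15,\dots,0$ gives $K^{16}$ sound routes from either end of any link in $\mathcal L_{16}$. So every such end in $E$ is $i$-rich. Summing over $E$, only $O(K\Lambda N/r)=O(N/\Lambda^3)$ pairs as in the statement become links.

Now define one selection rule for each choice of a final segment in every block. The rule selects $t$ if $t$ lies in the chosen segment and has a far pair $(t,a)$ with $a$ in a short block of the same $(i+1)$-epoch. The block of $a$ is already finished, so this is a valid rule. Success means that such a pair becomes a link, which has probability at least $\Lambda^{-2}$. There are $\exp(O(NL/r))$ rules.

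Lemma 5 holds for all these rules at once. Apply it to the rule whose segments consist of the rounds in short blocks that are not $i$-rich. It gives
$$S=O\bigl(\Lambda^2(N/\Lambda^3+NL/r)\bigr)=O(N/\Lambda).\qquad∎$$

Call a level-$j$ window *bad* in any of these cases:

1. it is not ordinary;
2. it is ordinary, but its action word is not in $U_j$;
3. it is ordinary and has the same transcript as an ordinary level-$j$ window that starts at an earlier, $(j-1)$-close round.

Let $D_j$ be the union of the bad windows of levels $1,\dots,j$. It consists of at most $N/\ell_j+1$ intervals. Put $f_j=\prod_{h=1}^j(s_h+1)$.

**Lemma 9.** *For each $1\le j\le k$, all but negligibly many rounds outside $D_j$ can be partitioned into "level-$j$ classes" such that:*

- *all rounds of a class have the same state, and each state has at most $f_j$ classes;*
- *a class has at most $\sqrt{\Lambda_j}$ rounds;*
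- *each round of a class is $j$-near every later round of that class.*

*Proof.* Let a level-0 class consist of all rounds with a given state, and proceed by induction. Take a level-$(j-1)$ class, delete its rounds in $D_j$, and call the result $X$.

The windows at the rounds of $X$ have distinct action words. Indeed, equal words from the same state give equal transcripts, which would make the later window bad. So $|X|\le|U_j|\le\sqrt\Lambda$.

Discard $X$ if it contains any of the following:

- a round in a block that is not short;
- a round that becomes an end of $\Lambda$ links;
- one of the last $\ell$ rounds of a block;
- one of the last $\ell$ of the $i$-rich rounds of a block, for some $i$;
- a round $t$ counted in Lemma 7 or Lemma 8.

There are $O(N/\Lambda)$ such rounds. For the first item, this holds because the play lasts at most $3N$ stages when (i) fails. So $O(N/\sqrt\Lambda)$ rounds are discarded in all.

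Suppose $X$ is kept, and let $a<t$ be rounds of $X$ in different blocks. Then $(t,a)$ is visible. To see this, note that $a$ is $(j-1)$-near $t$, and that its window is finished before $t$ and is not bad. A test with its action word reproduces its transcript. If the test returned an earlier round, that round would be $(j-1)$-close to $a$, and the window at $a$ would be bad.

Let $\tau$ be the last round of $X$, and let $E_i$ be the $i$-epoch containing $\tau$. Split $X$ into the classes
$$X\cap E_0\qquad\text{and}\qquad X\cap(E_{i+1}\setminus E_i)\quad(0\le i<s).$$
Only the nearness property remains to be checked. It is immediate for $X\cap E_0$, which lies in one block.

Suppose $a<t$ lie in $X\cap(E_{i+1}\setminus E_i)$ and $a$ is not $j$-near $t$. Then $(t,a)$ is far. As $t$ is not counted in Lemma 8, it is $i$-rich. Hence $t+\ell$ is an $i$-rich round of the same block, and its $i$-epoch ends before $\tau$. The pair $(\tau,t)$ is visible, so $\tau$ is counted in Lemma 7. This contradicts the assumption that $X$ was kept. ∎

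## 6. Few rounds are unsure

We apply Corollary 4 twice. Each time, the guessers are one fixed decoding procedure supplied with a binary advice string of bounded length. The advice may be chosen after seeing the whole play, because the corollary holds for all strings at once.

Two kinds of advice cost only $o(N)$ bits. One is the list of all links. The other is any set of $O(N/L)$ rounds, which takes $O(N\log L/L)$ bits.

**Lemma 10.** *At most $N/30$ unsure rounds lie in $D_k$.*

*Proof.* Every finite family of intervals has a subfamily with the same union that covers each point at most twice.

Windows of type 1 cover negligibly many rounds. Since (ii) fails, windows of type 2 cover at most $2\beta N/\theta=N/50$ rounds.

For type 3, take such a subfamily. It has $O(N/L)$ windows, of total length at most $2N$. The advice gives all links and the starts and levels of these windows. For each window it also identifies the earlier window with the same transcript. At level $j$ this takes $\lceil\log_2W_{j-1}\rceil\le200\ell_j/\lambda+1$ bits. The guesser copies outputs from the earlier windows and is never wrong.

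The advice has $400N/\lambda+o(N)$ bits. By Corollary 4, these windows contain at most $0.004N+o(N)$ unsure rounds. ∎

Lemma 9 may give a state many classes, and describing the transitions separately for each class would cost too much. We therefore use a coarse level $j$ to give each state a single short name. A much finer level $k$ will let the guesser recover the name after an interruption.

### Short names for states

Fix $j\ge1$, and then an integer $\rho$, such that
$$400\,C|B|\,\delta_j\le\gamma/100,\qquad 4Cf_j/\rho\le\gamma/100. \tag{1}$$
These choices do not depend on $k$, which will be at least $j$.

Every state $x_t$ can reach $x_N$. Classify the states that can reach $x_N$ by their distance to it modulo $\rho$. Let $\Omega$ consist of a smallest of these $\rho$ classes together with $x_N$, so $|\Omega|\le m/\rho+1$. For each such state $x$, choose an action word $u(x)$ of length less than $\rho$ that leads from $x$ to a state $\omega(x)\in\Omega$.

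Cut the rounds into segments of length $\lfloor\ell_j/100\rfloor$. A round is *clean* if its segment is disjoint from $D_j$. At most $N/50+o(N)$ rounds outside $D_j$ are not clean.

A clean round is a *founder* if it is the first clean round of its level-$j$ class, or if it lies in no level-$j$ class. Up to negligible terms, there are at most $f_jm$ founders, and at most $f_jm/\rho$ of them have their state in $\Omega$.

Call $t$ *locatable* if the rounds $t,\dots,t+\rho$ are clean and both of the following hold:

- (A) some clean round that is $j$-near $t$ has state $\omega(x_t)$;
- (B) at most $W_j$ earlier clean rounds $t'$ have $\omega(x_{t'})=\omega(x_t)$.

**Lemma 11.** *At most $C_1N/L$ rounds $t$ have $t,\dots,t+\rho$ clean but are not locatable. The constant $C_1$ does not depend on $k$.*

*Proof.* Define a selection rule for every possible map $u$, every set of segments regarded as clean, and every residue modulo $\rho$. The rule selects the rounds $t$ of that residue for which $t,\dots,t+\rho$ are clean and (A) or (B) fails. Given these data, selection depends only on the automaton and the past. There are $\exp(O(N/L))$ rules, with a constant independent of $k$.

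Success means that the $|u(x_t)|$ rounds starting at $t$ are ordinary and play $u(x_t)$. Because of the noise, this has probability at least $p=(\xi/(2|B|))^\rho$.

Consider a rule given by the actual map and the actual clean segments. After a success, $t^*=t+|u(x_t)|$ is a clean round with state $\omega(x_t)$. The intervals $[t,t^*]$ of different successes are disjoint.

Suppose (A) fails at $t$. Then $[t,t^*]$ crosses a level-$j$ block boundary or contains a founder. Otherwise the founder of the class of $t^*$ would precede $t$ and be $j$-near $t^*$. No link is added in $[t,t^*)$, so it would also be $j$-near $t$, giving (A). Hence there are at most $f_jm$ such successes, up to a negligible term.

Suppose (B) fails at $t$. Then $\omega(x_t)$ is one of at most $N/W_j$ states. Each of these has at most $f_j\sqrt{\Lambda_j}$ rounds in level-$j$ classes, and negligibly many clean rounds lie in no class. So there are negligibly many such successes.

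Now apply Lemma 5, use $m\le CN/L$, and sum over the $\rho$ residues. ∎

For a state $x$ that occurs in a clean round, define its *name* to be $(\omega(x),h)$. Here $h$ is the rank of $x$ among the states with the same value of $\omega$, in order of first clean occurrence. Distinct states have distinct names.

If $t$ is locatable, then (B) gives $h\le W_j+1$ for $x_t$. By (A) and Lemma 9, some founder with state $\omega(x_t)$ is $j$-close to $t$. Suppose a guesser knows $\Gamma_j$ and the founders whose states lie in $\Omega$, together with those states. It can then be told the name of $x_t$ in
$$2\log_2W_j+O(1)=400\,\delta_jL+O(1) \tag{2}$$
bits.

### The final guesser

Call a round *usable* if it is locatable and lies in a level-$k$ class. Usable rounds are ordinary, since they lie outside $D_k$. By Lemmas 9–11, at most $N/30+N/50+o(N)$ unsure rounds are not usable.

A *run* is a maximal interval of usable rounds. Counting the intervals of $D_k$ and $D_j$ and the exceptions in Lemmas 9 and 11, there are at most
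$$N/\ell_k+C_2N/L$$
runs, where $C_2$ does not depend on $k$. We now choose $k\ge j$ so that
$$200\,C_2\,\delta_k\le\gamma/100. \tag{3}$$

We construct a guesser that guesses correctly in every usable round. Its advice has four parts.

**1. Initial data.** The links and the endpoints of the runs cost $o(N)$ bits. The founders with state in $\Omega$, together with their states, cost at most $4L$ bits each. By (1), the total is at most $\gamma N/100+o(N)$.

**2. Transitions.** Say that a round is *tracked* if the guesser knows the name of its state. Once one round of a run is tracked, the guesser tracks the rest of that run. For this it stores the output of each name, and the next name for each pair of a name and an action. It reads an entry from the advice the first time that entry is needed.

There are at most $m$ outputs and $|B|m$ transitions to read. By (2) and (1), they cost at most $\gamma N/100+o(N)$ bits.

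**3. The beginning of a run.** Put $d=\lceil\sqrt L\rceil$. The *head* of a run is its longest initial part that meets at most $d$ level-$k$ classes. The head visits at most $d$ states. So its outputs are generated by an automaton with at most $d$ states, which the advice describes in $O(d\log d)$ bits. Over all $O(N/L)$ runs, these automata and the endpoints of the heads cost $o(N)$ bits.

**4. Starting to track.** Suppose a run is longer than its head. Then the head meets exactly $d$ classes, and there are two cases.

- One of these classes contains a round $a$ tracked in an earlier run. The advice identifies a round $t$ of that class in the head, at a cost of $o(N)$ bits over all runs. It then identifies $a$ among the rounds $k$-close to $t$, using $\lceil\log_2W_k\rceil$ bits. Since $x_t=x_a$, tracking starts at $t$. By (3), these pointers cost at most
$$\Bigl(\frac N{\ell_k}+\frac{C_2N}{L}\Bigr)(200\,\delta_kL+1)\le\frac{N}{5\lambda}+\frac{\gamma N}{100}+o(N).$$
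- None of them does. The advice gives the name at the first round, using $O(L)$ bits, and the whole run is tracked. Then $d$ classes are tracked for the first time. So this case occurs at most $f_km/d$ times and costs $O(f_kmL/d)=o(N)$ bits in all.

The whole advice has at most $\gamma N/25$ bits for large $N$. By Corollary 4, at most $N/25+o(N)$ usable rounds are unsure. The total number of unsure rounds is therefore at most
$$\frac N{30}+\frac N{50}+\frac N{25}+o(N)<\frac N4 .$$
This is (iii). Proposition 2, and with it Theorem 1, is proved. ∎
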